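\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\tfix}{\tau_{\rm fix}}
\newcommand{\eps}{\varepsilon}

\title{Uniform convergence to quasi-stationarity\\ for Wright--Fisher SPDEs on the circle}
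\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic reaction-diffusion equation
\[
\partial_t u=\frac{\alpha}{2}\Delta u+b(u)+\sqrt{\gamma\,u(1-u)}\,\dot W
\]
on the circle, conditioned on not having reached the constant $0$ or the constant $1$. For the FKPP drift $b(z)=\beta z(1-z)$, Fan and Tough proved that the conditioned law converges weakly to a unique quasi-stationary distribution (QSD), and left convergence in total variation open. We prove that the conditioned law has a density with respect to the QSD, and that this density tends to $1$ in $L^\infty$, exponentially fast and uniformly over all initial distributions. This holds for every measurable drift with $b(0)=b(1)=0$ and $-K\sqrt z\le b(z)\le K\sqrt{1-z}$. For the FKPP drift we determine the optimal rate, with matching upper and lower bounds. In the neutral case the whole spectrum is that of the Lieb--Liniger Bose gas, and the optimal rate is explicit, with a change of regime at $\gamma/\alpha\approx13.15$. The main tool is a Harnack inequality on the infinite-dimensional state space.
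\end{abstract}

\section{Introduction}

Fix $\alpha,\gamma>0$ and let $\dot W$ be a space-time white noise over the circle $\bS=\R/\mathbb Z$. We consider $[0,1]$-valued solutions of
\begin{equation}\label{spde}
\partial_t u=\frac{\alpha}{2}\Delta u+b(u)+\sqrt{\gamma\,u(1-u)}\,\dot W,\qquad (t,x)\in(0,\infty)\times\bS .
\end{equation}
Solutions are mild in the sense of Walsh \cite{Wal}. That is, if $p_t$ denotes both the heat kernel of $\frac\alpha2\Delta$ and its semigroup, then
\begin{equation}\label{mild}
u_t(x)=p_tu_0(x)+\int_0^tp_{t-s}[b(u_s)](x)\,ds+\int_0^t\!\!\int_{\bS}p_{t-s}(x-y)\sqrt{\gamma u_s(y)(1-u_s(y))}\,W(dy,ds).
\end{equation}
The drift $b:[0,1]\to\R$ is a Borel function such that, for some $K<\infty$,
\begin{equation}\label{hyp}
b(0)=b(1)=0,\qquad -K\sqrt z\le b(z)\le K\sqrt{1-z}\quad\text{for all }z\in[0,1].
\end{equation}
The main example is the stochastic FKPP equation, where $b(z)=\beta z(1-z)$ with $\beta\in\R$. Others are the Allen--Cahn drift $z(1-z)(2z-1)$, the drifts $z^q(1-z)$ with $q>0$, and the discontinuous drift $1_{\{z>0\}}(1-z)$. Condition \eqref{hyp} covers all drifts in the well-posedness theorems of \cite{MMR,BMS2,KT} that vanish at both endpoints.

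In population genetics, $u_t(x)$ is the local frequency of one of two alleles \cite{Shi}. Genetic diversity is lost at the \textbf{fixation time}
\[
\tfix:=\inf\{t\ge0:\ u_t\in\{\zero,\one\}\},
\]
where $\zero$ and $\one$ are the constant functions. We ask how quickly, and in how strong a sense, a population that is still diverse forgets its initial state.

\medskip\noindent
{\bf Earlier work on quasi-stationarity for SPDEs.}
Fan and Tough \cite[Theorems 2.1 and 2.3]{FT} proved that the stochastic FKPP equation has a unique quasi-stationary distribution (QSD). They showed that the law of $u_t$ given $\tfix>t$ converges weakly to it from each initial distribution, and they found the leading term of the tail of $\tfix$. Their theorem gives no rate of convergence and no uniformity in the initial distribution. In \cite[Remark 2.6]{FT} they leave convergence in total variation open, and point out that mutual singularity of measures usually obstructs it in infinite dimensions. Related results concern subcritical superprocesses \cite{LRSS} and SPDEs with additive noise \cite{Ada}; neither applies to \eqref{spde}.

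For general killed Markov processes, a two-sided bound on the transition kernel by a kernel of rank one is known to imply uniform exponential convergence \cite{Bir,CCV}. Such bounds are classical for diffusions in bounded domains, under the name of intrinsic ultracontractivity \cite{DS}. Tough \cite{Tou} gives another criterion for convergence of the density in $L^\infty$. For superprocesses, Evans and Perkins \cite{EP} proved qualitative absolute continuity between laws with different starting points.

\medskip\noindent
{\bf Contributions.}
We prove a two-sided bound of rank one for \eqref{spde}, at every positive time and for every drift satisfying \eqref{hyp}. It follows that there is a unique QSD, and that the conditioned law converges to it in relative density, exponentially fast and uniformly in the initial distribution. In particular, the question of \cite{FT} has a positive answer. For the FKPP equation we identify the spectrum of the killed semigroup and obtain the optimal rate, for all $\alpha$, $\beta$ and $\gamma$.

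Singularity does not occur because $u_t$ depends on $u_0$ only through the types of finitely many ancestors. Bounds on the number of ancestors give a Harnack inequality with a power, of the kind introduced by Wang \cite{Wang}. An iteration then removes the power. It is modelled on the device used to lower the exponent in elliptic mean value inequalities, as in \cite{LS}. The finiteness of the number of ancestors goes back to \cite{HT,BMS1}. For irregular drifts we use the duality of Koskela and Tough \cite{KT}, together with the observation of Barnes, Mytnik and Sun \cite{BMS2} that a family born at a single point coalesces fast enough to permit arbitrary offspring laws.

\medskip\noindent
{\bf Organization.}
Section \ref{S:main} states the main results. Section \ref{S:dual} describes the dual particle systems and the spectrum under selection, and Section \ref{S:neutral} gives explicit formulas in the neutral case. Section \ref{S:overview} reduces the main theorems to three propositions and the two spectral theorems. These are proved in Section \ref{S:proofs}. Standard facts are collected in the appendix.

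\section{Main results}\label{S:main}

Let $\cB$ be the space of Borel functions $f:\bS\to[0,1]$, with the $\sigma$-field generated by the $L^1$ distance. Let $\cC$ be the space of continuous such functions, with the uniform norm. Put
\[
\bar f:=\int_\bS f(x)\,dx,\qquad w(f):=\bar f(1-\bar f),\qquad \cB_*:=\{f\in\cB:w(f)>0\},\qquad \cC_*:=\cC\setminus\{\zero,\one\}.
\]
We write $\cP(\cdot)$ for a space of probability measures and $\|\nu\|$ for the total variation norm of a measure.

Under \eqref{hyp}, equation \eqref{spde} has a solution from each $f\in\cB$, unique in law (Appendix \ref{A:basic}). It is a Markov process, it lies in $\cC$ at positive times, and it is absorbed at $\zero$ and $\one$. Its semigroup and its killed semigroup are
\[
S_tG(f):=\E_f[G(u_t)],\qquad P_tG(f):=\E_f[G(u_t);\,\tfix>t].
\]
For $\mu\in\cP(\cB_*)$ let $\mu_t:=\Pm_\mu(u_t\in\cdot\mid\tfix>t)$. We call $\mu$ a \textbf{QSD} if $\mu_t=\mu$ for all $t$.

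The letters $c,C$ denote positive finite constants that may change from line to line. They never depend on the initial condition, and dependence on time is shown by a subscript.

\begin{thm}[Uniform convergence of the density]\label{T:conv}
Assume \eqref{hyp}. Then \eqref{spde} has a unique QSD $\varpi\in\cP(\cC_*)$, and there is $\rho>0$ such that
\begin{equation}\label{conv}
\|\mu_t-\varpi\|\le\Big\|\frac{d\mu_t}{d\varpi}-1\Big\|_{L^\infty(\varpi)}\le Ce^{-\rho t}\qquad\text{for all }t\ge1,\ \mu\in\cP(\cB_*).
\end{equation}
Moreover, there are $\kappa>0$ and a function $h$ with $cw\le h\le Cw$, $\varpi(h)=1$ and $P_th=e^{-\kappa t}h$, such that for the same $t$ and $\mu$,
\begin{equation}\label{tail}
\Big|\frac{\Pm_\mu(\tfix>t)}{\mu(h)\,e^{-\kappa t}}-1\Big|\le Ce^{-\rho t}.
\end{equation}
\end{thm}

This is a consequence of the following estimate.

\begin{thm}[Two-sided kernel estimate]\label{T:two}
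Assume \eqref{hyp}. For every $t>0$ there is $C_t<\infty$ such that
\begin{equation}\label{two}
C_t^{-1}\,w(f)\,\varpi(B)\le\Pm_f(u_t\in B)\le C_t\,w(f)\,\varpi(B)
\end{equation}
for all $f\in\cB_*$ and all Borel sets $B\subset\cC_*$.
\end{thm}

To describe the best value of $\rho$, let $\cM$ be the Banach space of complex measures on $\cC_*$. By \eqref{two}, the map $\nu\mapsto\nu P_{t/2}$ sends $\cM$ boundedly into the measures with density in $L^2(\varpi)$. On these densities it is an integral operator with a bounded kernel, hence Hilbert--Schmidt. Thus $P_t$ is \emph{compact} on $\cM$.

For $R>0$, let $\Pi_R$ be the Riesz projection of $P_1$ associated with the eigenvalues of modulus at least $e^{-R}$. It has finite rank and commutes with every $P_t$, and there is $R'>R$ such that
\begin{equation}\label{riesz}
\|(\nu-\Pi_R\nu)P_t\|\le C_R\,e^{-R't}\|\nu\|,\qquad t\ge0,\ \nu\in\cM.
\end{equation}
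On the range of $\Pi_R$ the semigroup is continuous in $t$, as one sees by testing against continuous functions on $\cC$ that vanish at $\zero$ and $\one$. It therefore has the form $e^{-tA}$ there. We call the eigenvalues $\lambda$ of $A$, as $R$ varies, the \textbf{decay rates}. Let $\cE(\lambda)$ be the generalized eigenspace, taken to be $\{0\}$ if $\lambda$ is not a decay rate. Its dimension is the multiplicity of $\lambda$. We say that $\lambda$ is semisimple if $A=\lambda$ on $\cE(\lambda)$.

\begin{thm}[Optimal rate for the FKPP equation]\label{T:sharp}
Let $b(z)=\beta z(1-z)$ with $\beta\in\R$. The decay rates are real and, listed with multiplicity, form a sequence $\kappa<\kappa_1\le\kappa_2\le\cdots$ tending to infinity. Both \eqref{conv} and \eqref{tail} hold with $\rho=\kappa_1-\kappa$, and
\[
\sup_{\mu\in\cP(\cB_*)}\|\mu_t-\varpi\|\ge c\,e^{-(\kappa_1-\kappa)t},\qquad t\ge1.
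\]
\end{thm}

The decay rates are identified in Theorem \ref{T:sel} for $\beta\ne0$ and in Theorem \ref{T:neutral} for $\beta=0$.

\begin{remark}[Scope]
The results of the preprint \cite{KT} are needed only when $b$ is not bounded by a multiple of $\sqrt{z(1-z)}$. They play no role for the FKPP equation or for any other Lipschitz drift. Condition \eqref{hyp} excludes drifts that push strongly towards absorption, such as $-z^q(1-z)$ with $q<1/2$. We are not aware of a well-posedness theorem for those.
\end{remark}

\section{Duality}\label{S:dual}

A system of \textbf{branching-coalescing Brownian motions (BCBM)} starts from a finite configuration $\bx\in\bS^n$, whose size we denote by $|\bx|$. The particles move as independent Brownian motions with variance $\alpha$. Each unordered pair merges into one particle at rate $\gamma\,d\Lambda^{ij}_t$, where $\Lambda_t^{ij}=\int_0^t\delta_0(X^i_s-X^j_s)\,ds$ is the occupation density at zero of their difference. At rate $\eta\ge0$, each particle is replaced by an independent number of particles at its position, drawn from an offspring law on $\{1,2,\dots\}$. We write $X_t$ for the configuration, $N_t$ for its size, and $\bP,\bE$ for probability and expectation. When $\eta=0$ we speak of \textbf{coalescing Brownian motions (CBM)}. For independent Brownian motions $B=(B^1,\dots,B^n)$ we put $\Lambda_t=\sum_{i<j}\Lambda^{ij}_t$.

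Let $D_f(\bx):=\prod_i(1-f(x_i))$. For the FKPP drift with $\beta\ge0$, Shiga's duality \cite{Shi,AT} states that
\begin{equation}\label{shiga}
\E_f[D_{u_t}(\bx)]=\bE_\bx[D_f(X_t)],
\end{equation}
where $X$ has binary branching at rate $\beta$. See \cite[Section 3]{FT} for this normalization on the circle.

\subsection{Samples and their ancestors}

For $\bx\in\bS^n$ and $\xi\in\{0,1\}^n$, let
\[
H(f;\bx,\xi):=\prod_{i:\,\xi_i=1}f(x_i)\prod_{i:\,\xi_i=0}(1-f(x_i)).
\]
This is the probability that a sample taken from the population $f$ at the sites $\bx$ has types $\xi$. In particular $\sum_\xi H(f;\bx,\xi)=1$. Let $\cD_K$ be the set of Borel drifts with
\[
b(0)=b(1)=0,\qquad -Kz\le b(z)\le K(1-z).
\]

\begin{prop}[Bernstein duality]\label{P:dual}
Let $b\in\cD_K$ be continuous. There is a BCBM $X$ with $\eta=2K$ and the following property. For any initial configuration $\bx\in\bS^n$ and any $V_0:\{0,1\}^n\to\{0,1\}$, there is a process $V_t:\{0,1\}^{N_t}\to\{0,1\}$, changing only at branching and coalescence times, such that $(X,V)$ is strong Markov and
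\begin{equation}\label{dual}
S_t\Phi_0(f)=\bE[\Phi_t(f)]\quad(f\in\cB,\ t\ge0),\qquad\text{where}\quad\Phi_t(f):=\sum_\xi V_t(\xi)H(f;X_t,\xi)\in[0,1].
\end{equation}
For $b=0$ one may take $\eta=0$.
\end{prop}

The general case is \cite[Lemma 2.1 and Theorem 2.3]{KT}, after a linear time change. It is a spatial form of the duality of \cite{CHS}. For $b=0$ it follows directly from \eqref{shiga}, as follows. Give the particles of a CBM at time $t$ independent Bernoulli$(f(X^i_t))$ types, and let each initial particle inherit the type of the particle into which it has merged. Any subset of the initial particles itself evolves as a CBM. By \eqref{shiga}, the probability that they all have type $0$ is the same as for a sample from $u_t$. These probabilities determine the joint law of the types. So \eqref{dual} holds when $V_t(\xi)$ is $V_0$ evaluated at the inherited types.

A \textbf{sampling function} is a function of the form
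\[
G(f)=\int_{\bS^n}\sum_{\xi}v(\bx,\xi)H(f;\bx,\xi)\,d\bx,\qquad n\ge1,\quad v\text{ Borel},\quad 0\le v\le1 .
\]
Start the dual from a uniform point $\bx\in\bS^n$ and $V_0=1_{\{v(\bx,\cdot)>\zeta\}}$, where $\zeta$ is independent and uniform on $(0,1)$. Then \eqref{dual} gives $S_tG(f)=\bE[\Phi_t(f)]$. The next lemma, proved in Appendix \ref{A:sample}, transfers inequalities from sampling functions to Borel functions.

\begin{lemma}\label{L:sample}
Let $m$ be a finite measure on $\cC$. Every Borel function $G:\cC\to[0,1]$ is a limit in $L^1(m)$ of sampling functions. In particular, a complex measure on $\cC$ that annihilates all sampling functions is zero.
\end{lemma}

\subsection{The spectrum under selection}

The substitution $u\mapsto1-u$ changes the sign of $\beta$, so it suffices to treat $\beta>0$. Let $\mathsf P$ be the law of a Poisson point process on $\bS$ with intensity $\theta:=2\beta/\gamma$, and let $\mathsf P_*$ be this law conditioned to be nonempty.

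\begin{thm}\label{T:sel}
Let $b(z)=\beta z(1-z)$ with $\beta>0$. The BCBM with binary branching at rate $\beta$ has a self-adjoint generator $-L^\beta$ on $L^2(\mathsf P_*)$, with discrete spectrum. The decay rates are exactly the nonzero eigenvalues of $L^\beta$, with the same multiplicities, and they are all semisimple. In particular, the fixation rate $\kappa$ is the spectral gap of the BCBM.
\end{thm}

The Poisson equilibrium of the BCBM is well known \cite{DMS}. We derive its reversibility from a self-duality of the SPDE, which is the continuum analogue of a relation of Athreya and Swart \cite{AS}.

\section{Explicit calculations when $\beta=0$}\label{S:neutral}

For $n\ge1$, let
\[
L_n=-\frac\alpha2\sum_{i=1}^n\partial_i^2+\gamma\sum_{i<j}\delta_0(x_i-x_j)
\]
be the Hamiltonian of the repulsive Bose gas of Lieb and Liniger \cite{LL}. It is the self-adjoint operator on the symmetric functions in $L^2(\bS^n)$ whose quadratic form, on the Sobolev space $W^{1,2}$, is
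\[
Q_n(\phi)=\frac\alpha2\int|\nabla\phi|^2\,d\bx+\gamma\sum_{i<j}\int\delta_0(x_i-x_j)|\phi|^2\,d\bx .
\]
Put $\chi:=\gamma/\alpha$, and let $k_2\in(0,\pi)$ and $k_3\in(0,2\pi)$ be the unique positive solutions of
\begin{equation}\label{bethe}
k_2=2\arctan\frac{\chi}{2k_2},\qquad k_3=2\arctan\frac{\chi}{k_3}+2\arctan\frac{\chi}{2k_3}.
\end{equation}

\begin{thm}\label{T:neutral}
Let $b=0$. The decay rates, with multiplicity, are the nonzero eigenvalues of $\bigoplus_{n\ge1}L_n$. The two smallest are
\[
\kappa=\alpha k_2^2,\qquad \kappa_1=\alpha\min\{k_3^2,\,2\pi^2\},
\]
and $\kappa_1$ is semisimple.
\end{thm}

The value of $\kappa$ was found in \cite[Theorem 4.1]{FT}. By Theorem \ref{T:sharp}, the optimal rate of convergence is
\[
\rho=\alpha\big(\min\{k_3^2,2\pi^2\}-k_2^2\big).
\]

\begin{remark}[Two regimes]
The root $k_3$ increases continuously with $\chi$ from $0$ to $2\pi$. It equals $\sqrt2\,\pi$ at a unique value $\chi_*\approx13.15$. For $\chi<\chi_*$, the slowest transient corresponds to the survival of three ancestral lineages. As $\alpha\to\infty$ we get $\rho\to2\gamma$, the gap of the non-spatial Wright--Fisher diffusion. For $\chi>\chi_*$, the slowest transient is the first Fourier mode of the mean profile, which records where on the circle each allele lives. As $\alpha\to0$ we get $\rho\sim\pi^2\alpha$.
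\end{remark}

\section{Overview of the proofs of the main results}\label{S:overview}

Let $U_\eps:=\{g\in\cC:\eps\le g\le1-\eps\}$. Over a short time, the solution stays close to the heat flow. More precisely (Appendix \ref{A:basic}), there is $t_0=t_0(\alpha,\gamma,K)\in(0,1]$ such that, for any drift bounded by $2K$,
\begin{equation}\label{stay}
\Pm_g(u_r\in U_{\eps/2})\ge\tfrac12\qquad\text{for }g\in U_\eps,\quad \eps\in\{\tfrac12,\tfrac14,\tfrac18\},\quad 0\le r\le t_0 .
\end{equation}
The first proposition collects what we obtain from the dual.

\begin{prop}[Estimates from the dual]\label{P:base}
Let $b\in\cD_K$, $f\in\cB$ and $0<t\le t_0$. The following hold, with constants that depend on $b$ only through $K$.
\begin{itemize}
\item[(a)] $\E_f[\bar u_t]\le C\bar f$ and $\Pm_f(u_t\ne\zero)\le C\bar f/t$.
\item[(b)] $\Pm_f(u_t\in U_{1/4})\ge c_t\,w(f)$.
\item[(c)] $S_tG(f)\le e^{Ct^{-6}}(S_tG(g))^{1/2}$ for all $g\in U_{1/8}$ and all Borel $G:\cC\to[0,1]$.
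\end{itemize}
\end{prop}

Girsanov's theorem takes us from $\cD_K$ to all drifts satisfying \eqref{hyp}. It loses a power in each estimate, and the next two propositions recover the exponent one.

\begin{prop}[Harnack inequality]\label{P:harnack}
Assume \eqref{hyp}. For $0<t\le t_0$ and every bounded Borel $G\ge0$,
\[
\sup_{f\in\cB}S_tG(f)\le e^{Ct^{-6}}\inf_{g\in U_{1/4}}S_tG(g).
\]
\end{prop}

\begin{prop}[Behavior near the absorbing states]\label{P:bdry}
Assume \eqref{hyp}. There is $t_1\in(0,t_0]$ such that
\[
c_t\,w(f)\le\Pm_f(u_t\in U_{1/4})\le\Pm_f(\tfix>t)\le C\,w(f)/t,\qquad f\in\cB_*,\ 0<t\le t_1 .
\]
\end{prop}

We now prove the main theorems, assuming these propositions. Theorems \ref{T:sel} and \ref{T:neutral} are used only for Theorem \ref{T:sharp}.

\begin{proof}[\bf Proof of Theorems \ref{T:conv} and \ref{T:two}]
Let $s\le t_1$ and $m:=P_s(\frac12,\cdot)$, which is nonzero by \eqref{stay}. By Proposition \ref{P:harnack}, $P_s(g,\cdot)\le C_sm$ for all $g$, and $P_s(g,\cdot)\ge c_sm$ for $g\in U_{1/4}$. The Markov property at time $s$ and Proposition \ref{P:bdry} give
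\[
c_s\,w(f)\,m\le P_{2s}(f,\cdot)\le C_s\,w(f)\,m .
\]
In particular $P_r1>0$ on $\cB_*$ for every $r$. Applying $P_r$ and normalizing, we obtain for every $t>0$ a measure $\nu_t\in\cP(\cC_*)$ and a constant $C_t>1$ with
\begin{equation}\label{rankone}
C_t^{-1}w(f)\,\nu_t\le P_t(f,\cdot)\le C_t\,w(f)\,\nu_t,\qquad f\in\cB_* .
\end{equation}

The rest is a contraction argument of the type in \cite{Bir,CCV}. We include it to obtain the $L^\infty$ norm. Put $\phi_n=P_nw$ and, for bounded real $G$ and $n\ge1$, put $r^G_n=P_nG/\phi_n$. Then
\[
r^G_{n+1}(f)=\int r^G_n(g)\,\frac{\phi_n(g)P_1(f,dg)}{\phi_{n+1}(f)} .
\]
The kernel here is Markov, and by \eqref{rankone} it dominates $C_1^{-2}\phi_n\nu_1/\nu_1(\phi_n)$. So the intervals $[\inf r_n^G,\sup r_n^G]$ are nested, and their lengths contract by the factor $q=1-C_1^{-2}$. Since $|r_1^G|\le C\nu_1(|G|)$, there is a number $\ell(G)$ such that
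\begin{equation}\label{ratio}
|P_nG-\ell(G)\phi_n|\le Cq^n\,\nu_1(|G|)\,\phi_n .
\end{equation}
The functional $\ell$ is linear. For $G\ge0$ it lies between $\inf r^G_1$ and $\sup r^G_1$, and hence between $c\nu_1(G)$ and $C\nu_1(G)$. It is therefore a measure. Set $\varpi=\ell/\ell(1)$.

Apply $P_t$ to \eqref{ratio}, divide by $\phi_n$ and let $n\to\infty$. This gives $\ell(P_tG)=\ell(G)\ell(P_tw)$. Thus $\varpi$ is a QSD, and $\varpi P_t=e^{-\kappa t}\varpi$, where $e^{-\kappa t}=\ell(P_tw)$ and $\kappa\in[0,\infty)$. Integrating \eqref{rankone} against $\varpi$ shows that $\nu_t$ and $\varpi$ are comparable, which proves \eqref{two}. In particular $\varpi(U_{1/4})>0$. Proposition \ref{P:harnack} with $G=1_{\{\zero\}}$ shows that fixation has positive probability from every point of $U_{1/4}$. Hence $\kappa>0$.

Taking $G=P_1w$ in \eqref{ratio} gives $e^\kappa\phi_{n+1}/\phi_n=1+O(q^n)$, uniformly on $\cB_*$. Each $\phi_n$ is comparable to $w$. Hence $\ell(1)e^{\kappa n}\phi_n=h\,(1+O(q^n))$ for a function $h$ comparable to $w$. Now \eqref{ratio} becomes
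\[
|e^{\kappa t}P_tG-\varpi(G)h|\le Ce^{-\rho t}\,\varpi(|G|)\,h,\qquad \rho=-\log q,
\]
for integers $t\ge1$. It extends to real $t\ge1$ on replacing $G$ by $e^{\kappa s}P_sG$ with $s\in[0,1)$. Taking $G=1$ shows that $h=\lim_t e^{\kappa t}P_t1$ uniformly, so $\varpi(h)=1$ and $P_th=e^{-\kappa t}h$. Integrating against $\mu$, we find
\begin{equation}\label{dens}
\|d_t-1\|_{L^\infty(\varpi)}\le Ce^{-\rho t},\qquad\text{where}\quad d_t:=\frac{e^{\kappa t}}{\mu(h)}\frac{d(\mu P_t)}{d\varpi}.
\end{equation}
Integration against $\varpi$ gives \eqref{tail}. Moreover $d\mu_t/d\varpi=d_t/\varpi(d_t)$, and $\varpi(d_t)\ge1/\|h\|_\infty$ because $\varpi(hd_t)=1$. This proves \eqref{conv}, which also shows that the QSD is unique.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:sharp}]
By \eqref{dens}, $\cE(\kappa)$ is spanned by $\varpi$, the corresponding projection is $\nu\mapsto\nu(h)\varpi$, and all other decay rates have larger real part. By Theorems \ref{T:sel} and \ref{T:neutral}, the decay rates are real and infinite in number, and $\kappa_1$ is semisimple. So \eqref{riesz} with $R=\kappa_1$ gives
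\[
\|\nu P_r-e^{-\kappa r}\nu(h)\varpi\|\le Ce^{-\kappa_1r}\|\nu\|,\qquad r\ge0,\ \nu\in\cM.
\]
Take $r=t-1$ and $\nu=\mu P_{1/2}$, for which $\|\nu\|\le C\mu(h)$. Then apply $P_{1/2}$, which by \eqref{two} maps $\cM$ boundedly into the measures with density in $L^\infty(\varpi)$. We obtain \eqref{dens}, and hence \eqref{conv} and \eqref{tail}, with $\rho=\kappa_1-\kappa$.

For the lower bound, choose a real nonzero $\nu\in\cE(\kappa_1)$. As $\nu=e^{\kappa_1}\nu P_1$, it has a bounded density with respect to $\varpi$, and we may assume that $|d\nu/d\varpi|\le1/2$. For the probability measure $\mu$ proportional to $\varpi+\nu$,
\[
\mu_t-\varpi=\frac{e^{-\rho t}}{1+e^{-\rho t}\nu(1)}\big(\nu-\nu(1)\varpi\big).
\]
The last measure is nonzero because $\kappa_1\ne\kappa$.
\end{proof}

\section{Proof of results}\label{S:proofs}

\subsection{Preliminaries on the number of particles}

The first lemma is a form of coming down from infinity \cite{HT,BMS1} with tail bounds. The exponent $3/4$ in (ii) is not sharp, since the true order is $t^{-1/2}$ \cite{BMS1}. We need only an exponent below one.

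\begin{lemma}\label{L:cbm}
Consider a CBM, and let $0<t\le1$. The following hold with constants depending only on $\alpha$ and $\gamma$.
\begin{itemize}
\item[(i)] For every initial configuration, $\bE[N_t^2]\le Ct^{-2}$. There is a constant $\Gamma\ge1$ such that
\[
\bP(N_r\le\Gamma/r\text{ for all }0<r\le t)\ge1-Ce^{-1/t}.
\]
\item[(ii)] If all particles start at the same point, then $\bE[N_t]\le Ct^{-3/4}$ and
\[
\bP(N_r\le2r^{-3/4}\text{ for all }0<r\le t)\ge1-C\exp(-ct^{-1/5}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be an arc of length $l\le1$, possibly the whole circle. Let $\tau_I$ be the first time at which a particle is outside $I$. We claim that
\begin{equation}\label{cdi}
\bP(N_t\ge k,\ t<\tau_I)\le\exp(Ck-ck^2t/l),\qquad k\ge2 .
\end{equation}
Suppose that $j\ge2$ particles lie in $I$, and put $d=l/j$. Form $\lfloor j/2\rfloor\ge j/3$ disjoint pairs of neighbors. Their gaps sum to at most $l$, so at least $j/6$ of the pairs have gap at most $6d$. For independent Brownian motions, the local times of these pairs at time $d^2$ are independent. By scaling, each stochastically dominates $dY$, where $Y$ is the occupation density at $0$, up to time $1$, of a real Brownian motion of variance $2\alpha$ started at $6$. By Jensen's inequality, the probability of no coalescence by time $d^2$ is at most
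\[
(\bE e^{-\gamma dY})^{j/6}\le(\bE e^{-\gamma Y})^{dj/6}=e^{-c_0l},\qquad c_0=c_0(\alpha,\gamma)>0.
\]

Let $\sigma_j$ be the time spent with exactly $j$ particles before $\tau_I$. Given the past at the start of that period,
\[
\bP(\sigma_j>r)\le e^{-c_0l\lfloor r/d^2\rfloor}\le e^{c_0}e^{-c_0j^2r/l}.
\]
With $c=c_0/2$, the conditional mean of $e^{cj^2\sigma_j/l}$ is thus bounded by a constant $e^{C/2}$. For $j\ge k$, Jensen's inequality bounds that of $e^{ck^2\sigma_j/l}$ by $e^{Ck^2/(2j^2)}$. The event in \eqref{cdi} implies $\sum_{j\ge k}\sigma_j\ge t$. Since $\sum_{j\ge k}k^2/j^2\le2k$, Markov's inequality proves \eqref{cdi}.

(i) Take $I=\bS$. For $\Gamma$ large, \eqref{cdi} gives $\bP(N_t\ge k)\le e^{-k}$ whenever $k\ge\Gamma/(2t)$. This bounds the second moment. The other assertion follows from a union bound over the times $s_i=2^{-i}t$, $i\ge0$, since $N$ is nonincreasing.

(ii) The path of a particle, continued through its mergers, is a Brownian motion. By (i), the probability that some particle present at time $s_{i+1}$ moves further than $s_i^{2/5}$ during $[s_{i+1},s_i]$ is at most $Cs_i^{-1}\exp(-cs_i^{-1/5})$. Sum over $i$. Outside an event of probability $C\exp(-ct^{-1/5})$, all particles stay within distance less than $5t^{2/5}$ of the starting point up to time $t$. For small $t$, apply \eqref{cdi} with $l=10t^{2/5}$ and $k=\lceil t^{-3/4}\rceil$. As $k^2t/l\ge t^{-9/10}/10$, we get
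\[
\bP(N_t>t^{-3/4})\le C\exp(-ct^{-1/5}).
\]
Increasing $C$ extends this to all $t\le1$. The bound on the mean follows from (i) and the Cauchy--Schwarz inequality. The last assertion follows from a union bound over the times $s_i$.
\end{proof}

With an arbitrary offspring law, $N_t$ need not have exponential moments. We show instead that it is very unlikely to remain large throughout a time interval.

\begin{lemma}\label{L:bcbm}
Consider a BCBM started from $\bx$, and let $0<t\le1$. With constants depending only on $\alpha,\gamma,\eta$, and not on the offspring law,
\begin{itemize}
\item[(i)] $\bE[N_t]\le C\min\{|\bx|,1/t\}$;
\item[(ii)] $\bP(N_r>n\text{ for all }r\le t)\le16^{-n}$ for every integer $n\ge Ct^{-6}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eta=0$ both claims follow from Lemma \ref{L:cbm} and \eqref{cdi}, so let $\eta>0$.

We embed the BCBM in a family of CBMs, called clusters, whose particles are either active or inactive. Cluster $0$ starts from $\bx$ with all particles active. The rules are as follows.
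\begin{itemize}
\item When two particles of one cluster merge, the result is active if at least one of them was.
\item For each pair of active particles in different clusters, the one in the younger cluster becomes inactive at rate $\gamma\,d\Lambda^{ij}$.
\item At rate $\eta$, each active particle becomes inactive and starts a new cluster at its position. The new cluster consists of active particles, in a number drawn from the offspring law.
\end{itemize}
The active particles form the BCBM. Let $T_1<T_2<\cdots$ be the branching times, and let $N^{(i)}_r$ be the size of cluster $i$ at age $r$. Then
\begin{equation}\label{dom}
N_t\le N^{(0)}_t+\sum_{i\ge1:\,T_i\le t}N^{(i)}_{t-T_i}.
\end{equation}
Conditionally on the past at time $T_i$, cluster $i\ge1$ satisfies Lemma \ref{L:cbm}(ii).

(i) Let $n_j(t)=\bE[N_t;\,t<T_j]$. Branching occurs at rate $\eta N_t$. Hence $\int_0^1n_j\le j/\eta$, and \eqref{dom} gives
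\[
n_j(t)\le|\bx|+C\int_0^t(t-r)^{-3/4}n_j(r)\,dr .
\]
The fourth convolution power of $r^{-3/4}$ is bounded. Iteration and Gronwall's lemma therefore give $n_j\le C|\bx|$ on $[0,1]$, uniformly in $j$. So the branching times do not accumulate, and $\bE[N_t]\le C|\bx|$.

Now restart the cluster construction at time $t/2$. This gives
\[
\bE[N_t]\le C/t+C\int_{t/2}^t(t-r)^{-3/4}\,\bE[N_r]\,dr .
\]
The finite number $a=\sup_{t\le s}t\,\bE[N_t]$ thus satisfies $a\le C+Cs^{1/4}a$, so that $a\le2C$ for a small fixed $s$. For $t\in[s,1]$, use the Markov property at time $s$ and the first bound.

(ii) Let $\delta$ be small, and put $y=\delta^{-1/6}$ and $j=\lceil\delta^{-1/5}\rceil$. Suppose first that $|\bx|\le e^{2y}$. Consider the event on which
\[
N^{(0)}_r\le\frac\Gamma r\ \text{ and }\ N^{(i)}_r\le2r^{-3/4}\quad(0<r\le\delta,\ 1\le i\le j),\qquad \eta\int_0^{T_j}N_r\,dr\ge\frac j2 .
\]
The last random variable is a sum of $j$ independent standard exponentials. With Lemma \ref{L:cbm}, this shows that the event has probability at least $1-C\exp(-c\delta^{-1/5})$. On this event, \eqref{dom} and $N^{(0)}\le e^{2y}$ give
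\[
\int_0^{T_j\wedge\delta}N_r\,dr\le1+2\Gamma y+8j\delta^{1/4}<\frac{j}{2\eta},
\]
so $T_j>\delta$. A second use of \eqref{dom} gives
\[
\int_{\delta/2}^\delta N_r\,dr\le\Gamma+8j\delta^{1/4}\le2\Gamma .
\]
Hence $N_r\le4\Gamma/\delta$ for some $r\le\delta$.

For general $\bx$, part (i) gives $\bP(N_\delta>e^{2y})\le C\delta^{-1}e^{-2y}$. Therefore, for all small $\delta$ and all $\bx$,
\[
\bP(N_r>4\Gamma/\delta\text{ for all }r\le2\delta)\le\exp(-\delta^{-1/6}).
\]
Take $\delta=4\Gamma/n$, and apply this on $\lfloor t/(2\delta)\rfloor$ successive intervals. For $n\ge Ct^{-6}$ with $C$ large, the probability in (ii) is at most $\exp(-ctn^{7/6})\le16^{-n}$.
\end{proof}

\subsection{Proofs for Section \ref{S:overview}}

\begin{proof}[Proof of Proposition \ref{P:base}]
Assume first that $b$ is continuous, so that Proposition \ref{P:dual} applies.

(a) Let $G$ be a sampling function with $G(\zero)=0$. Since $\zero$ is absorbing, \eqref{dual} forces $V_t(0,\dots,0)=0$ almost surely. Thus $\Phi_t(f)\le\sum_if(X^i_t)$. The initial positions are uniform, so the mean measure of $X_t$ is rotation invariant, and
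\[
S_tG(f)\le\bar f\,\bE[N_t].
\]
Take $G(f)=\bar f$, which uses one initial particle. Then take $G(f)=1-(1-\bar f)^n$ and let $n\to\infty$. The two claims follow from the two bounds in Lemma \ref{L:bcbm}(i).

(b) Put $s=t/3$. The class $\cD_K$ is invariant under the substitution $u\mapsto1-u$, so (a) gives $\Pm_f(\tfix>s)\le C_sw(f)$. By It\^o's formula, the drift of $w(u_r)$ is
\[
(1-2\bar u_r)\int_\bS b(u_r)-\gamma\int_\bS u_r(1-u_r)\ \ge\ -(2K+\gamma)\,w(u_r).
\]
Here we used $-K\bar u_r\le\int b(u_r)\le K(1-\bar u_r)$ and Jensen's inequality. Hence, for any $\delta>0$,
\[
e^{-(2K+\gamma)s}w(f)\le\E_f[w(u_s)]\le\delta C_sw(f)+\Pm_f(w(u_s)\ge\delta).
\]
Fix $\delta=\delta(s)$ so small that
\begin{equation}\label{escape}
\Pm_f(w(u_s)\ge\delta)\ge c\,w(f)\qquad\text{for all }f .
\end{equation}

By Lemma \ref{L:bcbm}(i), fix $k=k(s)$ with $\bP(N_s>k)\le1/4$ for all initial configurations. Let $w(g)\ge\delta$ and $|\bx|\le k$. Restrict \eqref{dual} to the event that no branching or coalescence occurs. This gives
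\[
\E_g[H(u_s;\bx,\xi)]\ge e^{-\eta ks}\,\bE_\bx\big[e^{-\gamma\Lambda_s}H(g;B_s,\xi)\big]
\ge e^{-\eta ks-\gamma R}\big((\delta\min p_s)^k-\bE_\bx[\Lambda_s]/R\big)
\]
for every $R>0$. Since $\bE_\bx[\Lambda_s]\le Ck^2$, a large $R$ makes the right side at least some $c_s>0$. So for every sampling function $G$,
\[
S_{2s}G(g)=\bE[S_s\Phi_s(g)]\ge c_s\,\bE\Big[\sum_\xi V_s(\xi);\,N_s\le k\Big]\ge c_s\Big(S_sG(\tfrac12)-\frac14\Big).
\]
The last step uses $\Phi_s(\frac12)\le\min\{1,\sum_\xi V_s(\xi)\}$. By Lemma \ref{L:sample}, the inequality between the outer terms also holds for $G=1_{U_{1/4}}$. With \eqref{stay}, it gives $\Pm_g(u_{2s}\in U_{1/4})\ge c_s/4$. Combine this with \eqref{escape}.

(c) Let $G$ be a sampling function. Let $n\ge n_0:=\lceil Ct^{-6}\rceil$, with $C$ as in Lemma \ref{L:bcbm}(ii), and put $T=t\wedge\inf\{r:N_r\le n\}$. By \eqref{dual} and the strong Markov property of the dual,
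\[
S_tG(f)=\bE[S_{t-T}\Phi_T(f)],
\]
and likewise for $g$. Every function $g'\in U_{1/16}$ satisfies $H(g';\bx,\xi)\ge16^{-|\bx|}$. So on $\{N_T\le n\}$, \eqref{stay} gives
\[
S_{t-T}\Phi_T(f)\le\sum_\xi V_T(\xi)\le2\cdot16^n\,S_{t-T}\Phi_T(g).
\]
The complementary event has probability at most $16^{-n}$. With $a=S_tG(g)$, we obtain
\[
S_tG(f)\le2\cdot16^na+16^{-n},\qquad n\ge n_0 .
\]
If $a=0$, let $n\to\infty$. Otherwise take the least $n\ge n_0$ with $16^{-n}\le\sqrt a$. In both cases $S_tG(f)\le3\cdot16^{n_0}\sqrt a$. Lemma \ref{L:sample} extends this to Borel $G$.

\smallskip
It remains to remove the continuity assumption. The constants above depend on $b$ only through $K$. By \cite[Theorem 1.3]{KT}, if $b^n\to b$ pointwise within $\cD_K$, then the corresponding laws of $u_t$ converge weakly on $\cC$. The set $\{u\ne\zero\}$ is open, the set $U_{1/4}$ is closed, and it suffices to check (c) for continuous $G$. So the class of drifts in $\cD_K$ that satisfy (a)--(c) with these constants is closed under pointwise limits.

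Given $\psi:[0,1]\to\R$, truncate $\psi(z)$ to $[-Kz,K(1-z)]$ and multiply by $1_{(0,1)}(z)$. If $\psi$ is continuous, the resulting drift is a pointwise limit of continuous members of $\cD_K$, so it belongs to our class. The set of $\psi$ with this property is closed under pointwise limits, and hence contains all Borel functions. The class is therefore all of $\cD_K$.
\end{proof}

In the next two proofs we use the decomposition $b=b_1+b_2$ of Appendix \ref{A:basic}, in which $b_1\in\cD_K$ and $|b_2(z)|\le K\sqrt{z(1-z)}$. Let $S^1$ and $S^-$ be the semigroups for the drifts $b_1$ and $b_1-b_2$. For $t\le1$, $0\le G\le1$ and bounded $F$, Girsanov's theorem gives
\begin{equation}\label{gir}
S_tG\le C(S^1_tG)^{1/2},\qquad S^1_tG\le C(S_tG)^{1/2}(S^-_tG)^{1/2},\qquad |S_tF-S^1_tF|\le C\sqrt t\,\big(S^1_t(F^2)\big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:harnack}]
The first two bounds in \eqref{gir}, with Proposition \ref{P:base}(c) for $b_1$, give
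\begin{equation}\label{power}
\sup_\cB S_sF\le e^{Cs^{-6}}\Big(\inf_{U_{1/8}}S_sF\Big)^{1/8},\qquad 0\le F\le1,\quad 0<s\le t_0 .
\end{equation}
We may assume that $0\le G\le1$. Fix $g\in U_{1/4}$, and put $a=2S_tG(g)$ and $M(r)=\sup_\cB S_rG$. By the Markov property at time $t-r$ and \eqref{stay},
\[
\inf_{U_{1/8}}S_rG\le a\qquad\text{for every }0<r\le t .
\]
For $0<s<r\le t$, apply \eqref{power} to $F=S_{r-s}G/M(r-s)$. This yields
\[
M(r)\le e^{Cs^{-6}}a^{1/8}M(r-s)^{7/8},
\]
which is trivially true also when $M(r-s)=0$. Use it with $r=t/k$ and $r-s=t/(k+1)$, for $k=1,\dots,n$. Since $M\le1$,
\[
M(t)\le a^{1-(7/8)^n}\exp\Big(Ct^{-6}\sum_{k\ge1}(7/8)^{k-1}k^6(k+1)^6\Big).
\]
The series converges. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bdry}]
We start with the upper bound. Fix $f$, let $t_1\le t_0$ be chosen below, and put
\[
m=\sup_{t\le t_1}\E_f[\bar u_t],\qquad a=\sup_{0<t\le t_1}t\,\Pm_f(u_t\ne\zero).
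\]
Both numbers are finite. By the Cauchy--Schwarz inequality, $\E_f[\bar u_s^{1/2}]\le(ma/s)^{1/2}$ for $s\le t_1$. The Markov property, \eqref{gir} and Proposition \ref{P:base}(a) give
\[
\Pm_f(u_{2s}\ne\zero)\le C\,\E_f[(\bar u_s/s)^{1/2}]\le C(ma)^{1/2}/s .
\]
Thus $a\le C(ma)^{1/2}$, and so
\begin{equation}\label{am}
a\le Cm,\qquad \E_f[\bar u_s^{1/2}]\le Cm/\sqrt s\quad(0<s\le t_1),
\end{equation}
with $C$ independent of $t_1$.

Next we bound $m$. Let $F_0(g)=\bar g$ and $F_r=S^1_rF_0$, so that $0\le F_r\le CF_0$ for $r\le t_0$. By It\^o's formula,
\[
S^1_s(F_0^2)\le F_0^2+(2K+\gamma)\int_0^sF_r\,dr\le F_0^2+CsF_0 .
\]
For $2s\le t\le t_1$, the third bound in \eqref{gir} and \eqref{am} therefore give
\[
S_{2s}F_{t-2s}(f)-S_sF_{t-s}(f)=S_s(S_s-S^1_s)F_{t-2s}(f)\le C\sqrt s\;\E_f\big[\bar u_s+(s\bar u_s)^{1/2}\big]\le C\sqrt s\,m .
\]
Sum over $s=t/2,t/4,\dots$. The sum telescopes, and $S_sF_{t-s}(f)\le C\E_f[\bar u_s]\to C\bar f$ as $s\to0$. Hence $m\le C\bar f+C\sqrt{t_1}\,m$. For a small $t_1$, independent of $f$, we conclude that $a\le Cm\le C\bar f$. The same argument applies to $1-u$. Since $\min\{\bar f,1-\bar f\}\le2w(f)$, the upper bound follows.

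The upper bound also holds for the drift $b_1-b_2$. Let $G=1_{U_{1/4}}$. Proposition \ref{P:base}(b) and the second bound in \eqref{gir} give
\[
c_t\,w(f)\le S^1_tG(f)\le C\,(S_tG(f))^{1/2}(w(f)/t)^{1/2},
\]
which is the lower bound.
\end{proof}

\subsection{Proofs for Sections \ref{S:dual} and \ref{S:neutral}}

Theorems \ref{T:conv} and \ref{T:two} are now established, so the decay rates are well defined. Both spectral theorems rest on the following lemma.

\begin{lemma}\label{L:inter}
Let $\cM'$ be a closed subspace of $\cM$ that is invariant under every $P_t$. Let $L\ge0$ be self-adjoint on a Hilbert space $\cH$. Suppose that $J:\cM'\to\cH$ is a bounded linear map with dense range, and that $J(\nu P_t)=e^{-tL}J\nu$. Then $L$ has discrete spectrum. For every $\lambda\in\mathbb C$, the map $J$ sends $\cE(\lambda)\cap\cM'$ onto $\ker(L-\lambda)$, and $J(A-\lambda)=0$ on $\cE(\lambda)\cap\cM'$.
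\end{lemma}

\begin{proof}
The resolvent set of the compact operator $P_1$ is connected. By analytic continuation from infinity, the resolvent preserves $\cM'$, and hence so does $\Pi_R$. The finite-dimensional space $\Pi_R\cM'$ is invariant under $A$, so it is the direct sum of the spaces $\cE(\lambda)\cap\cM'$ with $\operatorname{Re}\lambda\le R$. Differentiating the intertwining relation gives $JA=LJ$ on this space. Generalized eigenvectors of a self-adjoint operator are eigenvectors. So $J$ maps $\cE(\lambda)\cap\cM'$ into $\ker(L-\lambda)$, and $J(A-\lambda)=0$ there.

It remains to show that $\mathcal V:=J\Pi_R\cM'$ is the whole spectral subspace of $L$ for $[0,R]$. Let $\psi$ lie in that subspace and be orthogonal to $\mathcal V$. As $\mathcal V$ is spanned by eigenvectors, $e^{tL}\psi$ is also orthogonal to $\mathcal V$. For $\nu\in\cM'$, \eqref{riesz} gives
\[
|\langle\psi,J\nu\rangle|=\big|\big\langle e^{tL}\psi,\,J\big((\nu-\Pi_R\nu)P_t\big)\big\rangle\big|\le C_R\,e^{(R-R')t}\|J\|\,\|\psi\|\,\|\nu\|\longrightarrow0
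\]
as $t\to\infty$. Since $J$ has dense range, $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sel}]
We work in $L^2(\mathsf P)$, with the empty configuration as a trap. Let $T_t$ be the semigroup of the BCBM. For $f,g\in\cC$,
\[
\langle D_f,D_g\rangle_{L^2(\mathsf P)}=\exp\big(\theta\langle1-f,1-g\rangle-\theta\big),
\]
where the bracket on the right is that of $L^2(\bS)$. The functions $D_f$, $f\in\cC$, have dense span. Indeed, suppose that $\psi$ is orthogonal to all of them, and let $\psi_n$ be its $n$-particle component. Expanding $\langle\psi,D_{1-sg}\rangle$ in powers of $s\in[0,1]$ shows that $\psi_n$ is orthogonal to $g^{\otimes n}$ for every $g\in\cC$. Polarization gives $\psi_n=0$.

Let $u,u'$ be independent solutions started from $f,g\in\cC$, and put $v=1-u$ and $v'=1-u'$. For smooth $\phi$, It\^o's formula and $\gamma\theta=2\beta$ show that the drift of $e^{\theta\langle v_s,\phi\rangle}$ is
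\[
\theta e^{\theta\langle v_s,\phi\rangle}\Big(\frac\alpha2\langle v_s,\Delta\phi\rangle-\beta\big\langle v_s(1-v_s),\phi(1-\phi)\big\rangle\Big).
\]
Apply this in each variable of $\Psi_\eps(s,r)=\E\exp(\theta\langle v_s,p_\eps v'_r\rangle)$. The Laplacian terms cancel in $\partial_s\Psi_\eps-\partial_r\Psi_\eps$, because $\Delta p_\eps$ is symmetric. The remaining difference is bounded and tends to zero as $\eps\to0$. Integrating along $s+r=t$ gives $\Psi_0(t,0)=\Psi_0(0,t)$. By \eqref{shiga}, this says that
\[
\langle T_tD_f,D_g\rangle=\langle D_f,T_tD_g\rangle .
\]

Taking $g=\zero$ shows that $\mathsf PT_t$ and $\mathsf P$ have the same generating functional. So $\mathsf P$ is invariant, and $T_t$ is a contraction on $L^2(\mathsf P)$. By density, $T_t$ is self-adjoint. It is strongly continuous, since $T_tD_f=\E_f[D_{u_t}]\to D_f$ as $t\to0$. It fixes $D_\zero=1$ and $D_\one=1_{\{\emptyset\}}$. The orthogonal complement $\cH$ of these two functions is, up to normalization, the space of mean-zero functions in $L^2(\mathsf P_*)$.

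For $\nu\in\cM$, let $J\nu$ be the orthogonal projection of $\int D_f\,\nu(df)$ on $\cH$. This map is bounded and has dense range. The measure $\nu S_t-\nu P_t$ is carried by $\{\zero,\one\}$, so \eqref{shiga} gives $J(\nu P_t)=T_tJ\nu$.

The map $J$ is also injective. If $J\nu=0$, then some measure $\nu-a\delta_\zero-a'\delta_\one$ annihilates $f\mapsto D_f(\bx)$ for $\mathsf P$-almost every $\bx$. It therefore annihilates every sampling function, and $\nu=0$ by Lemma \ref{L:sample}. The theorem now follows from Lemma \ref{L:inter} with $\cM'=\cM$, because $0$ is not a decay rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:neutral}]
{\bf Step 1: the spectrum.}
For $\nu\in\cM$, let $\tilde\nu$ be its unique extension to $\cC$ that annihilates the functions $1$ and $f\mapsto\bar f$. It is obtained by adding atoms at $\zero$ and $\one$. Since $\bar u_t$ is a martingale, $\widetilde{\nu P_t}=\tilde\nu S_t$. Define
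\[
J_n\nu=\int f^{\otimes n}\,\tilde\nu(df),\qquad \cM_n=\{\nu\in\cM:J_k\nu=0\text{ for }1\le k<n\}.
\]
By Lemma \ref{L:sample}, $\bigcap_n\cM_n=\{0\}$. Duality \eqref{shiga}, applied to $1-u$, gives $J_n(\nu P_t)(\bx)=\bE_\bx[(J_{N_t}\nu)(X_t)]$. So $\cM_n$ is invariant. For $\nu\in\cM_n$ only the event of no coalescence contributes, and
\[
J_n(\nu P_t)(\bx)=\bE_\bx\big[e^{-\gamma\Lambda_t}(J_n\nu)(B_t)\big]=e^{-tL_n}J_n\nu(\bx).
\]
The last equality is the Feynman--Kac formula for additive functionals \cite[Section 6.1]{FOT}.

Since $J_1\delta_f=f-\bar f$, the range of $J_1$ is dense in the mean-zero functions, and we restrict $L_1$ to them. For $n\ge2$ and $f\in\cC$, the finite difference $\sum_{j=0}^n(-1)^{n-j}\binom nj\delta_{jf/n}$ equals $\tilde\nu$ for some $\nu\in\cM_n$, and $J_n\nu=n!\,n^{-n}f^{\otimes n}$. Thus $J_n\cM_n$ is dense in the symmetric functions. By Lemma \ref{L:inter}, $J_n$ induces an isomorphism
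\begin{equation}\label{graded}
(\cE(\lambda)\cap\cM_n)/(\cE(\lambda)\cap\cM_{n+1})\ \longrightarrow\ \ker(L_n-\lambda).
\end{equation}
Summing dimensions over $n$ proves the first assertion.

\smallskip\noindent
{\bf Step 2: comparison of eigenvalues.}
The smallest nonzero eigenvalue of $L_1$ is $2\pi^2\alpha$, with eigenfunctions $e^{\pm2\pi ix}$. For $n\ge2$, let $e_n$ be the smallest eigenvalue of $L_n$.

The second eigenvalue of $L_n$, counted with multiplicity, exceeds $2\pi^2\alpha$. To see this, choose a unit vector $\phi$ of mean zero in the span of the first two eigenfunctions. The gradient term of $Q_n(\phi)$ is at least $2\pi^2\alpha$. Equality forces $\phi=\sum_j(ae^{2\pi ix_j}+a'e^{-2\pi ix_j})$, and then the interaction term is positive.

Also $e_{n+1}>e_n$. Indeed, for the normalized ground state $\phi$ of $L_{n+1}$, integration over $x_{n+1}$ gives
\[
e_{n+1}\ge e_n+\frac\alpha2\int|\partial_{n+1}\phi|^2+\gamma\int\delta_0(x_1-x_{n+1})|\phi|^2,
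\]
and the last two terms cannot both vanish.

\smallskip\noindent
{\bf Step 3: the ground states.}
We verify the Bethe eigenfunctions of \cite{LL} for two and three particles. Consider a continuous symmetric function that is smooth up to the boundary in each region of fixed cyclic order. By integration by parts, it is an eigenfunction of $L_n$ if it is an eigenfunction of $-\frac\alpha2\Delta$ in these regions and satisfies $(\partial_2-\partial_1)\phi=\chi\phi$ at $x_2=x_1+$.

Let $g_1,\dots,g_n$ be the lengths of the arcs into which the points cut the circle, with $g_1=x_2-x_1$. For $n=2$, take $\phi=\cos(k_2(g_1-\frac12))$. The boundary condition reads $2k_2\tan(k_2/2)=\chi$, which is \eqref{bethe}. The eigenvalue is $\alpha k_2^2<\pi^2\alpha$, so it is $e_2$ by Step 2.

For $n=3$, write $k=k_3$ and $\vartheta=\arctan(\chi/2k)$, and take
\[
\phi=\sum_{i=1}^3\cos(kg_i-\vartheta).
\]
Then $-\frac\alpha2\Delta\phi=\alpha k^2\phi$, and $\phi>0$ when all $g_i=1/3$. We have $\partial_2-\partial_1=2\partial_{g_1}-\partial_{g_2}-\partial_{g_3}$. At $g_1=0$,
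\begin{align*}
(\partial_2-\partial_1)\phi&=2k\sin\vartheta+2k\sin(\tfrac k2-\vartheta)\cos\big(k(g_2-\tfrac12)\big),\\
\phi&=\cos\vartheta+2\cos(\tfrac k2-\vartheta)\cos\big(k(g_2-\tfrac12)\big).
\end{align*}
The boundary condition holds because $\tan\vartheta=\chi/2k$ and, by \eqref{bethe}, $\tan(\frac k2-\vartheta)=\chi/k$.

If $\chi\le\chi_*$, then $\alpha k_3^2\le2\pi^2\alpha$, and Step 2 gives $e_3=\alpha k_3^2$. If $\chi>\chi_*$, then $e_3\ge2\pi^2\alpha$, because $Q_3$ is nondecreasing in $\gamma$. In both cases
\[
\kappa=e_2=\alpha k_2^2,\qquad \kappa_1=\min\{e_3,2\pi^2\alpha\}=\alpha\min\{k_3^2,2\pi^2\}.
\]

\smallskip\noindent
{\bf Step 4: semisimplicity.}
Let $\cE'=\cE(\kappa_1)\cap\cM_2$. By Step 2, the kernel of $L_n-\kappa_1$ is trivial unless $n\in\{1,3\}$. By \eqref{graded}, $J_3$ maps $\cE'$ injectively into the span of the ground state of $L_3$. That ground state is simple and real, hence rotation invariant. Rotations commute with $P_t$ and with the maps $J_n$. So $\dim\cE'\le1$, the elements of $\cE'$ are rotation invariant, and $A=\kappa_1$ on $\cE'$.

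Let $\nu\in\cE(\kappa_1)$, and let $\mathsf R$ be rotation by half a turn. By Lemma \ref{L:inter}, $(A-\kappa_1)\nu\in\cE'$, and $J_1\nu$ is a combination of $e^{\pm2\pi ix}$. The latter changes sign under $\mathsf R$, so $\nu+\mathsf R\nu\in\cE'$. Therefore
\[
0=(A-\kappa_1)(\nu+\mathsf R\nu)=2(A-\kappa_1)\nu. \qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\subsection{Basic facts about the equation}\label{A:basic}

{\bf Decomposition of the drift.}
If $|b(z)|$ is bounded by a multiple of $\sqrt{z(1-z)}$, put $b_1=0$. Otherwise put $b_1=\max\{b,0\}$ on $[0,\frac12]$ and $b_1=\min\{b,0\}$ on $(\frac12,1]$. Let $b_2=b-b_1$. After enlarging $K$, which we do once and for all, \eqref{hyp} gives
\[
b_1\in\cD_K,\qquad |b_2(z)|\le K\sqrt{z(1-z)}.
\]
For the drift $b_1$, weak existence and uniqueness in law hold from every Borel initial condition. This is classical for $b_1=0$ \cite{Shi,AT}, and it is \cite[Theorem 1.1]{KT} in general.

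\medskip\noindent
{\bf Girsanov's transform.}
We add $b_2$ as in \cite{MMR}. Under the law with drift $b_1$, let
\[
M_t=\int_0^t\!\!\int_\bS\frac{b_2(u_s)}{\sqrt{\gamma u_s(1-u_s)}}\,W(dx,ds),\qquad R^\pm_t=\exp\big(\pm M_t-\tfrac12\langle M\rangle_t\big),
\]
with $0/0=0$. Then $\langle M\rangle_t\le K^2t/\gamma$. Moreover $M$ is an integral against the martingale measure of $u$, so it is a functional of $u$. Weighting by $R_t^\pm$ gives a solution with drift $b_1\pm b_2$. The inverse change of measure gives uniqueness in law. As usual, uniqueness implies the strong Markov property and absorption at $\zero$ and $\one$.

The second moment of $R_t^+$ is at most $e^{K^2t/\gamma}$, so its variance is at most $Ct$ for $t\le1$. Also $R^+_tR^-_t\ge e^{-K^2t/\gamma}$. The three bounds in \eqref{gir} follow from these facts by the Cauchy--Schwarz inequality.

\medskip\noindent
{\bf Proof of \eqref{stay}.}
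Let $Z_r$ be the stochastic integral in \eqref{mild} at time $r\le1$. The noise coefficient is bounded. The Burkholder--Davis--Gundy inequality and the standard $L^2$ bounds on the heat kernel give
\[
\E|Z_r(x)|^8\le Cr^2,\qquad \E|Z_r(x)-Z_r(y)|^8\le C\min\{r^2,|x-y|^4\}\le Cr|x-y|^2 .
\]
Kolmogorov's criterion yields $\E\|Z_r\|_\infty^8\le Cr$. The drift term in \eqref{mild} is bounded by $2Kr$. Hence $\|u_r-p_rg\|_\infty\le1/16$ with probability at least $1/2$ for all small $r$, uniformly in $g$. Since $p_r$ preserves $U_\eps$, this proves \eqref{stay}.

\subsection{Proof of Lemma \ref{L:sample}}\label{A:sample}

Continuous $[0,1]$-valued functions are dense in $L^1(m)$ among the Borel ones, so we may assume that $G$ is continuous. Sample $n$ independent uniform sites, with types drawn from $f\in\cC$. Divide $\bS$ into $k$ equal arcs. At the midpoint of each arc, record the proportion of type $1$ among the sites in that arc, or $0$ if there are none. Interpolate linearly to obtain $\hat f_{n,k}\in\cC$.

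The map $f\mapsto\E[G(\hat f_{n,k})]$ is a sampling function. By the law of large numbers and the continuity of $f$, it converges to $G(f)$ as $n\to\infty$ and then $k\to\infty$. Bounded convergence proves the first assertion. For the second, take $m$ to be the total variation measure. \qed

\end{document}
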